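\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Pic}{Pic}

\title{Periods and Mutation Classes of Laurent Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akhtar, Coates, Galkin and Kasprzyk proved that three-dimensional Minkowski polynomials with the same period are related by mutations. We show that the two natural extensions of this theorem both fail in dimension three. There are rigid maximally mutable Laurent polynomials in three variables that have the same period but are not even birationally equivalent. Also, eight families of Fano threefolds, of Picard ranks one, two and four, have mirror partners with non-negative integer coefficients that are not equivalent to any Minkowski polynomial. Seven of these have reflexive Newton polytopes. Finally, every Fano complete intersection of dimension $n$ has at least $1+\lfloor n/6\rfloor$ mutation classes of such mirror partners, and $\Proj^n$ has at least two for all $n\geq5$.
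\end{abstract}

\section{Introduction}

Let $N$ be a lattice with dual $M$. The \emph{period} of a Laurent polynomial $f\in\C[N]$ is
\[
\pi_f(t)=\sum_{k\geq0}\CT(f^k)\,t^k,
\]
where $\CT$ is the constant term. We call $f$ a \emph{mirror partner} of a Fano manifold $X$ if the period of $f-\CT(f)$ is the regularised quantum period of $X$. A \emph{mutation} is a substitution $x^v\mapsto x^va^{w(v)}$, with $w\in M$ primitive and with \emph{factor} $a\in\C[w^\perp\cap N]$, that takes $f$ to another Laurent polynomial. Changes of basis are also allowed. Mutation-equivalent polynomials $f$ and $g$ have the same period \cite{ACGK}. They are also \emph{birationally equivalent}, meaning that $g=\varphi^\star f$ for a birational map $\varphi$ of tori.

This paper concerns the converse. It fails for simple reasons if the exponents may generate a proper sublattice \cite{ACGK,KP}, so we adopt the conventions of \cite{CKPT}. Call $f$ \emph{positive} if its exponents generate $N$, its Newton polytope is Fano, its coefficients are non-negative integers, and its coefficients at the vertices equal~$1$.

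The main theorem of \cite{ACGK} is that three-dimensional Minkowski polynomials with the same period are mutation equivalent. Coates, Kasprzyk, Pitton and Tveiten \cite{CKPT} later introduced rigid maximally mutable Laurent polynomials (rigid MMLPs), whose Newton polytopes need not be reflexive. Their classifications show that the period separates the mutation classes of rigid MMLPs in two variables, and of those in three variables with reflexive Newton polytope. It is conjectured that any two mirror partners of a Fano manifold are mutation equivalent \cite[\S1]{CKPT}, \cite[\S6]{KP}. It is also conjectured that the toric variety $X_f$ given by the spanning fan of $\Newt(f)$ smooths to $X$ whenever $f$ is a mirror partner of $X$ \cite[\S1]{ACGK}, \cite[\S4]{KP}. For threefolds of Picard rank one, the compactified mirror is known to be unique if its fibres are required to satisfy Dolgachev--Nikulin duality \cite{DHKOP,Prz26}.

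We obtain three results.
\begin{enumerate}\itemsep=0pt
\item There are two rigid MMLPs in three variables with the same period that are not birationally equivalent (Theorem~\ref{thm:rigid}). By the above, three is the least possible number of variables.
\item Eight families of Fano threefolds with Minkowski mirrors have a positive mirror partner that is not birationally equivalent to any Minkowski polynomial (Theorem~\ref{thm:fano}). For five of them we also show that the toric variety does not smooth to the threefold. Thus both conjectures fail in dimension three, even for reflexive polytopes with binomial coefficients along the edges.
\item The number of mutation classes of positive mirror partners of a Fano complete intersection grows at least linearly with the dimension. It exceeds one for $\Proj^n$ when $n\geq5$ (Theorem~\ref{thm:ci}).
\end{enumerate}

The idea is to view a polynomial in three variables as a pencil of genus one curves over $\C(z)$, and to pass to a pencil that becomes isomorphic to it after a field extension. The first result is modelled on the K3 surfaces with genus one fibrations of index five studied by Shinder and Zhang \cite{SZ}. The second uses facet polynomials that define singular curves. Such a facet appears in \cite[\S6]{CCGGK}, in a polynomial that is not mirror to any Fano manifold. No computer calculation is needed.

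Section~\ref{sec:moves} gives two transformations that preserve the period, and Section~\ref{sec:obs} gives obstructions to mutation equivalence. The three results are proved in Sections~\ref{sec:rigid}, \ref{sec:fano} and~\ref{sec:ci}.

\section{Transformations that preserve the period}\label{sec:moves}

If $A$ and $B$ do not involve $w$, then the constant term in $w$ of $1/(1-t(w+B+A/w))$ is
\begin{equation}\label{eq:sqrt}
\big((1-tB)^2-4t^2A\big)^{-1/2}.
\end{equation}
Our first transformation is a Laurent polynomial form of the classical expression for the bilinear generating function of Legendre polynomials as an elliptic integral (cf.\ \cite{Bai}).

\begin{lemma}\label{lem:two}
Let $p,q,\beta$ be Laurent polynomials in $z$, and set $W=y+\beta/y$. Then
\[
\Big(x+p+\frac1x\Big)\Big(y+q+\frac\beta y\Big)
\qquad\text{and}\qquad
w+pq+2W+\frac{W^2+pqW+q^2+\beta(p^2-4)}{w}
\]
have the same period.
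\end{lemma}

\begin{proof}
It suffices to treat $p,q,\beta$ as real constants with $\beta>0$, and by rescaling we may take $\beta=1$. Apply \eqref{eq:sqrt} to the variable $y$ on the left and to $w$ on the right. For small real $t$, both periods take the form
\[
\frac1\pi\int_{-2}^2\frac{du}{\sqrt{(4-u^2)\ell_1(u)\ell_2(u)}}.
\]
On the left $\ell_{1},\ell_2=1-t(q\pm2)(u+p)$. On the right $\ell_1=(1-tpq)^2-4t^2(p^2+q^2-4)-4tu$ and $\ell_2=1$. Substituting $u=2(1-\tau)/(1+\tau)$ and rescaling $\tau$ gives
\[
\frac1\pi\int_0^\infty\frac{d\tau}{\sqrt{\tau(\tau+m_+)(\tau+m_-)}},\qquad m_\pm=\ell_1(\pm2)\ell_2(\mp2).
\]
In both cases $m_\pm=1-(2pq\pm8)t+(p^2-4)(q^2-4)t^2$.
\end{proof}

For the second transformation, let $A$ and $B$ be monic quintics in one variable with constant term~$1$. Set $v=y+x^2$ and regard $x,v$ as affine coordinates on $\Proj^2$, so that $x=0$ is a line and $y=0$ is a conic. Consider polynomials $R(x,y)$ that have degree at most five in $x,v$ and satisfy
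\begin{equation}\label{eq:R}
R(0,y)=A(y),\qquad R(x,0)=B(x)^2,\qquad B(x)\ \text{divides}\ \partial_yR(x,0).
\end{equation}
The first two conditions agree at the two points where the line meets the conic. They can therefore be solved, uniquely up to adding $xy\,c(x,v)$ with $\deg c\leq2$. This adds $x\,c(x,x^2)$ to $\partial_yR(x,0)$, and $c(x,x^2)$ is an arbitrary polynomial of degree at most four. So \eqref{eq:R} has a solution, unique up to adding a multiple of $xy^2$.

\begin{definition}
Let $r_{A,B}=R/(xy^2)$, normalised to have constant term zero. Its coefficients are polynomials in those of $A$ and $B$. Its Newton polygon is the triangle $\Delta$ with vertices $(-1,-2)$, $(9,-2)$, $(-1,3)$.
\end{definition}

Blow up the ideals $(x,A(y))$ and $(y,B(x))$ in $\Proj^2$. The conic becomes a $(-1)$-curve, which we contract. On the resulting surface $S_{A,B}$ the line $x=0$ becomes a nodal anticanonical curve $D$, disjoint from the curve $R=0$. Thus $r_{A,B}$ is a genus one fibration on $S_{A,B}$ with fibre $D$ at infinity. The complement of the torus in $S_{A,B}\setminus D$ consists of the two exceptional loci and the line at infinity.

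\begin{lemma}\label{lem:five}
Set $A^*(x)=x^5A(1/x)$. Then $r_{A,B}$ and $r_{B,A^*}$ have the same period.
\end{lemma}

\begin{proof}
Write $A=\prod(y+\alpha_i)$ and $B=\prod(x+\beta_j)$. Recording a divisor class by its multiplicities at the ten points gives
\begin{equation}\label{eq:E8}
D^\perp/\Z D=\Big\{(m,n)\in\big(\Z^5/\Z(1,\dots,1)\big)^2:\ \textstyle\sum n_j\equiv2\sum m_i\bmod5\Big\}.
\end{equation}
Up to the sign of the form, this is the lattice $E_8$ inside $A_4^*\oplus A_4^*$. Restricting to the line and the conic, and comparing at their two common points, shows that the restriction map to $\Pic^0(D)=\C^\times$ is $\chi(m,n)=\alpha^m\beta^{-n}$.

For general $A,B$, the pair $(S_{A,B},D)$ depends only on $\chi$ up to isometries of $E_8$ (cf.\ \cite{Loo}). Indeed, contracting a section gives a del Pezzo surface of degree one, every isometry is realised by a change of blow-down to the plane, and $\chi$ determines the eight points on the nodal cubic. The isometry $(m,n)\mapsto(n,-m)$ preserves \eqref{eq:E8} and takes the character for $(A,B)$ to that for $(B,A^*)$. So the two pairs are isomorphic.

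For a regular function $h$ on $S_{A,B}\setminus D$, the number $\CT(h)$ is intrinsic. It equals $\int h\Omega/\int\Omega$, where $\Omega$ is a two-form with a simple pole along $D$ and we integrate over a small torus about the node. The isomorphism therefore takes $r'=r_{B,A^*}$ to $\kappa r$, where $r=r_{A,B}$ and $\kappa\neq0$ is a scalar, and $\CT(r'^k)=\kappa^k\CT(r^k)$.

At $A=B=1+x^5$ we have $r=r'$ and $R=v^5+2x^5+5x^3y+1$, and both $\CT(r^2)$ and $\CT(r^3)$ are positive. Hence $\kappa$ is a rational function of $(A,B)\in\C^8$, equal to $1$ at that point. By \cite{DvdK}, a Laurent polynomial whose Newton polytope contains the origin has a positive power with non-zero constant term. Since every $\kappa^k\CT(r^k)$ is a polynomial in $(A,B)$, it follows that $\kappa$ has no poles. By symmetry it has no zeros, so $\kappa=1$.
\end{proof}

\section{Obstructions to mutation equivalence}\label{sec:obs}

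We begin with a combinatorial invariant. For polygons it is equivalent to the index of the lattice spanned by the edge normals, which was used in \cite{KNP}.

\begin{definition}
For a Fano polytope $P$, let $E(P)\subset N$ be the sublattice generated by the primitive vectors parallel to the edges of $P$. For a Laurent polynomial $f$ set $e(f)=[N:E(\Newt f)]$.
\end{definition}

\begin{proposition}\label{prop:edge}
The index $[N:E(P)]$ is invariant under combinatorial mutation. In particular $e(f)$ is invariant under mutation.
\end{proposition}

\begin{proof}
Let $Q=\mathrm{mut}_w(P,F)$, in the notation of \cite[\S3]{ACGK}. We may assume that the origin is a vertex of $F$. A positive multiple of $F$ is a Minkowski summand of a face of $P$. So the primitive edge directions of $F$, and hence its vertices, lie in $E(P)$. Writing $h_P(u)=\min_Pu$, we have $h_Q(u)=h_P(u+h_F(u)w)$.

Let $u$ be a general point of the normal cone of an edge $\epsilon$ of $Q$. If $h_F$ is not linear near $u$, then $\epsilon$ is parallel to an edge of $F$. Otherwise $h_F$ is given near $u$ by a vertex $a$ of $F$, and $\epsilon$ is the image of an edge of $P$ under the automorphism $v\mapsto v+w(v)a$ of $N$. In either case the primitive direction of $\epsilon$ lies in $E(P)$. Thus $E(Q)\subset E(P)$, and the inverse mutation gives equality.
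\end{proof}

\begin{proposition}\label{prop:smoothing}
Let $P$ be a three-dimensional reflexive polytope. Suppose that some homomorphism $N\to\Z/k$ takes the value $1$ at every lattice point on the edges of $P$. If the toric variety $X_P$ smooths to a Fano manifold $X$, then $k$ divides the Fano index of $X$.
\end{proposition}

\begin{proof}
Lift the homomorphism to $m\in M$ and set $H=\sum_v\frac{1-m(v)}kD_v$, summed over the vertices of $P$. This is an integral divisor with $kH\sim-K$. Given an edge, choose $u\in M$ equal to $1$ on it. Then $(u-m)/k$ is integral on the lattice points of the edge, and these generate a saturated sublattice. So $H$ is Cartier away from the torus-fixed points.

A general $S_0\in|-K_{X_P}|$ avoids those points and is a K3 surface with Du Val singularities. Since $H^1(X_P,-K)=0$, it deforms to a smooth anticanonical surface $S\subset X$. By simultaneous resolution, $-K_X|_S$ is divisible by $k$ in $H^2(S,\Z)$. By the Lefschetz theorem, $H^2(X,\Z)$ is a primitive sublattice of $H^2(S,\Z)$.
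\end{proof}

From now on $\Omega$ denotes the invariant volume form on the torus.

\begin{lemma}\label{lem:omega}
Suppose that the origin is interior to $\Newt(f)$. Then $\Omega$ has no poles on any normal birational model of the torus on which $f$ is regular.
\end{lemma}

\begin{proof}
A divisor along which $\Omega$ has a pole is a log canonical place of a toric pair, and so is toric. But $f$ has a pole along every toric divisor.
\end{proof}

\begin{proposition}\label{prop:node}
Let $A\in\C[x^{\pm1},y^{\pm1}]$ be irreducible, and suppose that the curve $A=0$ in $(\C^\times)^2$ is singular. Let $g\in\C[x^{\pm1},y^{\pm1}][w,A/w]$ have the origin in the interior of its Newton polytope. Then $g$ is not birationally equivalent to a Minkowski polynomial.
\end{proposition}

\begin{proof}
The function $g$ is regular on $V=\{ww'=A\}\subset(\C^\times)^2\times\C^2$, and $\Omega$ generates the canonical sheaf of $V$. The threefold $V$ is singular. Its singularities are isolated and of type $cA$, hence terminal. It is factorial, because $w$ is prime and inverting $w$ gives a Laurent polynomial ring.

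Choose $\overline V\supset V$, projective over $\C$ by means of $g$, and smooth outside $V$. By Lemma~\ref{lem:omega}, the divisor of $\Omega$ is effective and disjoint from $V$. Run the minimal model program over the base $\C$. Every contracted curve lies in the support of this divisor. The result is therefore a $\Q$-factorial terminal minimal model that contains $V$, and so is singular.

Birational minimal models of a threefold over a base are connected by flops, and flops preserve the analytic type of the singularities \cite{Kaw,Kol}. So $g$ has no smooth minimal model. Every three-dimensional Minkowski polynomial has one, namely the Calabi--Yau compactification of \cite{Prz17}.
\end{proof}

\section{Rigid polynomials with the same period}\label{sec:rigid}

Set $v=y+x^2$, $z=\zeta^5$ and $R_0=v^5+2x^5+5x^3y+1$. Define
\begin{align*}
f&=z+\frac1z+\frac{R_0+\zeta y^2}{xy^2},\\
g&=z+\frac1z+\frac{R_0+\zeta(2x^2v^3+2x^3+xy)+\zeta^2x^4v}{xy^2}.
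\end{align*}
Write $(i,j,l)$ for the exponent of $x^iy^j\zeta^l$. We regard each polynomial as defined on the lattice that its exponents generate:
\[
N_f=\{i+2j+l\equiv0\bmod5\},\qquad N_g=\{i+2j+2l\equiv0\bmod5\}.
\]

\begin{theorem}\label{thm:rigid}
The polynomials $f$ and $g$ are positive rigid MMLPs with the same period. They are not birationally equivalent, and hence not mutation equivalent.
\end{theorem}

The equality of periods is immediate from Lemma~\ref{lem:five}. Indeed, with $A(y)=1+\zeta y^2+y^5$ and $B(x)=1+x^5$, the conditions \eqref{eq:R} show that
\[
f=z+1/z+r_{A,B},\qquad g=z+1/z+r_{B,A^*}.
\]
For instance, the numerator in $g$ has $\partial_yR(x,0)=(5x^3+\zeta x)(1+\zeta x^3+x^5)$.

We next describe the Newton polytopes. The dual of $\Delta$ is the triangle $\Pi$ with vertices
\[
a=(1,0),\qquad b=(0,\tfrac12),\qquad c=(-\tfrac15,-\tfrac25).
\]
Its sides $ab$, $ac$, $bc$ have lattice lengths $\frac12$, $\frac25$, $\frac1{10}$. The bipyramid over $\Delta$ with apexes $(0,0,\pm5)$ is dual to the prism $\Pi\times[-\frac15,\frac15]$.

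We obtain $\Newt(f)$ by adding the vertex $(-1,0,1)$, which cuts the single corner $(a,-\frac15)$ off the prism. We obtain $\Newt(g)$ by adding $(5,-2,2)$, which cuts off the single corner $(b,-\frac15)$. (The exponents $(3,-1,2)$ and $(0,-1,1)$ of $g$ lie in the bipyramid, and all other exponents are convex combinations of the points mentioned.) In each case there are six vertices, all primitive and with coefficient~$1$, so $f$ and $g$ are positive. There are eight triangular facets. Seven contain an apex, and the eighth lies over an edge of $\Delta$. The edges through the apexes are primitive.

As in \cite{CKPT}, mutation factors in the next lemma have vertex coefficients~$1$ and are taken up to monomials.

\begin{lemma}\label{lem:rigid}
Let $h$ be $f$ or $g$, and let $P=\Newt(h)$. Every combinatorial mutation of $P$ arises from a mutation of $h$. Any other positive polynomial with Newton polytope $P$ and constant term zero admits strictly fewer mutations.
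\end{lemma}

\begin{proof}
Let $(w,F)$ be a non-trivial combinatorial mutation, and let $\Phi$ be the face of $P$ on which $w$ is least. Suppose first that $w(0,0,5)\neq0$, and let $Z$ be the apex at negative height. If $Z\notin\Phi$, then $\Phi$ is an edge that spans a facet together with $Z$. The definition of mutation requires a segment in $P$ through $Z$ parallel to $\Phi$, and there is none. So $Z\in\Phi$, and $\Phi$ is a simplex with a primitive edge. It follows that $\Phi$ is at height $-1$ and that $F$ is a translate of $\Phi$. Every positive polynomial on $P$ realises such a mutation with exactly one factor.

Otherwise $w$ is $(1,0,0)$, $(0,1,0)$ or $(-1,-2,0)$. The face $\Phi$ is then at height $-k$ and is $k$ times a unimodular simplex, with $k=1,2,5$ respectively. So the factor is forced. It is $A$, $B$, $1+x^2/y$ respectively for $f$, and $B$, $A^*$, $1+x^2/y$ for $g$. A normalised polynomial $R/(xy^2)$ on $P$ admits the third mutation exactly when $R$ has degree at most five in $x,v$. It admits the first two exactly when the corresponding conditions \eqref{eq:R} hold. Thus $h$ admits all three. Any other polynomial that does so differs from $h$ by a linear combination of $1$ and $z^{\pm1}$, and those three coefficients are prescribed.
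\end{proof}

The mutation graph of \cite[\S2]{CKPT} has its vertices labelled by Newton polytopes. By Lemma~\ref{lem:rigid}, a vertex with label $P$ in any such graph has valency at most that of $h$, with equality only if it represents $h$. So the mutation graph of $h$ is maximal and determines $h$ among the polynomials on $P$. That is, $h$ is a rigid MMLP.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
It remains to show that the surfaces $f=s$ and $g=s$ are not birational over $K=\C(s)$. Each is fibred by $z$ in the genus one curves $r=s-z-1/z$, where $r$ is $r_{A,B}$ or $r_{B,A^*}$. Let $S\to\Proj^1_K$ be the relatively minimal regular model. By Lemma~\ref{lem:omega} the residue of $\Omega$ is a holomorphic two-form on $S$. So $S$ is the unique minimal model, and the lattice $\Pic(S)$ is a birational invariant. We compute it.

\emph{The fibres over $z\neq0,\infty$.} These are fibres of the surfaces $S_{A,B}$ or $S_{B,A^*}$, and we claim that they are irreducible. Over a point of $\C^\times$ we get the generic fibre of such a surface, which is smooth. Over a transcendental point it is enough to show that $\chi$ is non-trivial on every root of \eqref{eq:E8}. By the isometry in Lemma~\ref{lem:five} we need only consider $f$. The value of $\chi$ on a root is $\alpha_i/\alpha_j$, or $\beta_i/\beta_j$, or a root of unity times the product of a proper non-empty subset of the $\alpha_i$. None of these equals $1$. In the last case this is because the $\alpha_i$ have orders $-\frac12,-\frac12,\frac13,\frac13,\frac13$ at $\zeta=\infty$.

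Hence the complement in $S$ of the affine surface consists of the fibres over $0$ and $\infty$ and three horizontal curves $H_1,H_2,H_3$. These come from the exceptional locus over $x=0$, that over $y=0$, and the line at infinity. They are irreducible over $K$, because the three factors in Lemma~\ref{lem:rigid} are irreducible. The monomial $x^iy^j\zeta^l$ has orders $i$, $j$, $-i-2j$ along them. If $F$ is the class of a fibre, then $H_1\cdot F=H_3\cdot F=5$. The coordinate ring of the affine surface is a localisation of $\C[N]$, and so is factorial. Thus $\Pic(S)$ is generated by the components of the complement.

\emph{The fibres over $0$ and $\infty$.} Give $\zeta$ valuation $\frac15$ or $-\frac15$ respectively, so that $s-z-1/z$ has valuation $-1$. The tropical curve of $r=s-z-1/z$ is the boundary $\Gamma$ of the top or bottom face of the truncated prism, with a ray attached at each corner.

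The loop $\Gamma$ always has lattice length~$1$. At $z=0$ it is $\partial\Pi$. At $z=\infty$, the cut for $f$ shortens two sides by $\frac1{10}$ and $\frac1{15}$ and adds a side of length $\frac16$. For $g$ the corresponding numbers are $\frac1{30}$, $\frac1{20}$ and $\frac1{12}$. The initial forms along $\Gamma$ are supported on primitive segments or on triangles with a primitive edge, so they are reduced and irreducible. A loop of multiplicity one lifts isometrically to the Berkovich curve \cite{BPR}. Our curve is therefore geometrically a Tate curve with skeleton $\Gamma$, of length~$1$.

The table below gives a point $u\in\Gamma$ such that $(u,\pm\frac15)$ lies in the dual lattice $M$. This point defines a component of multiplicity one. Hence the fibre of $S$ is a reduced nodal curve, and orders of monomials along it are given by $(u,\pm\frac15)$.

The points of $H_3$ retract to the corner $c$. Those of $H_1$ retract to $a$, or to the two new corners if $a$ has been cut off. Measure position along $\Gamma$ starting from $u$. Points at position $0$ specialise to smooth points of the fibre. A branch of degree $d$ at position $\lambda\in(0,1)$ passes through the node, where the two local coordinates have orders $d\lambda$ and $d(1-\lambda)$ on it. So branches of degrees $d,d'$ at positions $\lambda<\lambda'$ meet with multiplicity $dd'\lambda(1-\lambda')$. This gives the last column.
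\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|c|c|c|c}
&z&u&\text{position of }H_1&\text{position of }H_3&\text{contribution to }H_1\cdot H_3\\\hline
f&0&(\frac15,\frac25)&\frac25&\frac45&2\\
f&\infty&(-\frac15,-\frac25)&\text{non-zero}&0&0\\
g&0&(\frac35,\frac15)&\frac15&\frac35&2\\
g&\infty&(\frac25,-\frac15)&\frac15&\frac45&1
\end{array}
\]

\emph{The lattices.} The curves $H_1$ and $H_3$ meet nowhere else, so $H_1\cdot H_3$ is $2$ for $f$ and $3$ for $g$. Now take divisors of monomials with $(i,j)=(0,1)$ and $(1,0)$. This gives $H_2\sim2H_3$ in both cases, together with
\[
H_3\sim H_1\quad\text{for }f,\qquad H_3\sim H_1+F\quad\text{for }g.
\]
So $\Pic(S)$ has basis $H_1,F$, with Gram matrix
\[
\begin{pmatrix}2&5\\5&0\end{pmatrix}\quad\text{for }f,\qquad
\begin{pmatrix}-2&5\\5&0\end{pmatrix}\quad\text{for }g.
\]
The first lattice does not represent $-2$, since $m(m+5n)=-1$ has no integer solution. The two lattices are therefore not isometric.
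\end{proof}

\section{New polynomials with Minkowski periods}\label{sec:fano}

We name Fano threefolds as in \cite{CCGK}. Thus $B_4$ is the intersection of two quadrics, $V_d$ has Picard rank one, index one and degree $d$, and $\rho$--$n$ is a Mori--Mukai family of Picard rank $\rho$. Set $\xi=x+1/x$ and $\eta=y+1/y$, and define $g_X\in\Z[x^{\pm1},y^{\pm1},w^{\pm1}]$ by the following table. The last two columns are used in the proof below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|c|c}
X&w\,g_X&L&q&\beta\\\hline
B_4&L^2+4+1/(xy)&w+x+y&0&1/z\\
\text{2--16}&L^2+4+L/(xy)&w+x+y+1&1&1/z\\
\text{2--23}&L^2+w+x+y+4+1/(xy)&w+x+y+xy&1/z&1/z\\
\text{2--10}&L^2+5w+4\xi+5\eta+2&w+\xi+\eta&2+1/z&1\\
\text{4--1}&L(L+4+1/x)&w+x(\eta+2)&1+2/z&1/z^2\\
V_{16}&L(L+4)&w+\xi+\eta&&\\
V_{18}&L^2+3L+9&w+x+y+1/(xy)&&
\end{array}
\]
All monomials of $g_{B_4}$ have odd total degree. We set $g_{V_8}=g_{B_4}^2$, defined on the sublattice of even total degree. In each of these eight families the anticanonical bundle is very ample, so there is a Minkowski mirror partner \cite{ACGK,CCGK}.

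\begin{theorem}\label{thm:fano}
Let $X$ belong to one of these eight families.
\begin{enumerate}\itemsep=0pt
\item $g_X$ is a positive mirror partner of $X$. Unless $X=V_8$, its Newton polytope is reflexive and it has binomial coefficients along the edges.
\item $g_X$ is not birationally equivalent, and so not mutation equivalent, to a Minkowski polynomial.
\item If $X$ is $B_4$, $V_{16}$, $V_{18}$, $2$--$10$ or $4$--$1$, then the toric variety $X_{g_X}$ does not smooth to $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the seven families in the table write $g_X=w+B+A/w$, with $A,B\in\Z[x^{\pm1},y^{\pm1}]$.

\emph{Polytopes.} For $B_4$, 2--23, 2--10, $V_{16}$ and $V_{18}$, the Newton polytope is the pyramid with apex $w$ over $\Newt(A/w)$. Every edge of $\Newt(A)$ is at lattice distance two from the origin, so the pyramid is reflexive. Writing $(i,j,k)$ for the exponent of $x^iy^jw^k$, the other two polytopes are cut out by
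\begin{align*}
\text{2--16}:&\quad -i,\ -j,\ -k,\ i+j+k,\ i-2j+k,\ j-2i+k\ \leq1,\\
\text{4--1}:&\quad -k,\ \pm(i+k),\ \pm2j-i+k\ \leq1.
\end{align*}
Positivity and the edge coefficients can now be read from the table. Positivity of $g_{V_8}$ follows from that of $g_{B_4}$.

\emph{Periods of the first five.} Apply Lemma~\ref{lem:two} with $p=2+z$ and with $q,\beta$ as in the table. The second polynomial there becomes $g_X$ after a change of basis. This is $z=1/(xy)$ in the first three rows, $z=x$ in the fourth, and $z=1/x$, $y\mapsto xy$ in the fifth. Expanding the first polynomial instead, we find $\CT(g_{B_4}^{2k})=\binom{2k}k^3$, while odd powers have constant term zero. For 2--16, 2--23, 2--10 and 4--1, the number $\CT(g_X^n)$ is the sum over $l+m=n$ of
\[
\frac{n!^2(2m)!}{l!^3m!^3(m-l)!},\qquad
\frac{n!^2(2l)!}{l!^5m!\,(m-l)!},\qquad
\binom nl^2\binom{2l}l^2,\qquad
\binom nl^2\binom{2l}l\binom{2m}m
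\]
respectively, with $l\leq m$ in the first two sums. These are the regularised quantum periods given in \cite{CCGK}, before the shift that removes the linear term. The case of $V_8$, whose sequence is $\binom{2k}k^3$, follows.

\emph{Periods of $V_{16}$ and $V_{18}$.} Put $\theta=t\,d/dt$. Before the shift, the regularised quantum period is the normalised holomorphic solution of
\[
\theta^3-t(2\theta+1)(a\theta^2+a\theta+b)+ct^2(\theta+1)^3,
\]
with $(a,b,c)=(12,4,16)$ and $(9,3,-27)$ respectively \cite{Gol}. This operator is the symmetric square of $\theta^2-t(2a\theta^2+a\theta+b/2)+ct^2(\theta+\frac12)^2$ \cite{AvSZ}. The latter is a Heun operator. Its exponents are $(0,0)$ at $0$, $(0,\frac12)$ at the roots of $\delta=1-2at+ct^2$, and $(\frac12,\frac12)$ at $\infty$. We verify the required identity, which is of the kind studied in \cite{AvSZ}, directly.

By \eqref{eq:sqrt}, the period of $g_X$ is the constant term of $(\rho-4tW)^{-1/2}$, where $W=L-w$ and $\rho$ is as follows.
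\[
\begin{array}{c|c|c|c|c}
&\rho&e&J&\sigma\\\hline
V_{16}&(1-4t)^2&2&(16t/\rho)^2&1+4t\\
V_{18}&1-6t-27t^2&3&(12t/\rho)^3&1+27t^2
\end{array}
\]
Expanding and using Clausen's formula, we find that the period is
\[
\rho^{-1/2}\,{}_3F_2\big(\tfrac1{2e},\tfrac12,1-\tfrac1{2e};1,1;J\big)=\psi^2,\qquad
\psi=\rho^{-1/4}\,{}_2F_1\big(\tfrac1{4e},\tfrac12-\tfrac1{4e};1;J\big).
\]
We have $1-J=\delta\sigma^2/\rho^e$, and $J$ is unramified away from $0$, $\infty$ and the roots of $\rho\sigma$. At the roots of $\rho\sigma$ the second-order equation for $\psi$ has exponents $(0,1)$ and no logarithms, so these are ordinary points. At $0$, $\infty$ and the roots of $\delta$ it has the exponents listed above. Since $\psi=1+bt/2+\cdots$, the accessory parameters also agree. This proves part~1.

\emph{Singular factors.} By Proposition~\ref{prop:node}, part~2 follows once we find an irreducible factor of $A$ that defines a singular curve. In the first four rows we take $A$ itself, written in the coordinates $y,z$. Its four roots in $y$ are $-\lambda\mu$, where $\lambda^2+p\lambda+1=0$ and $\mu^2+q\mu+\beta=0$. They are distinct because $q^2\neq\beta p^2$. The discriminants $z(z+4)$ and $q^2-4\beta$ are independent modulo squares in $\C(z)$, so the four roots are conjugate and $A$ is irreducible. Along the curve $y^2=\beta$ we have $\partial_yA=0$ and $A=(py+q)^2$. In each row $q^2=\beta p^2$ has a solution $z\in\C^\times$, and this gives a singular point. The same factor serves for $V_8$, since passing to the sublattice is an \'etale quotient.

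For 4--1 take $\eta-2+(2+1/x)^2$. It is singular at $(-\frac12,1)$, and its discriminant in $y$ is not a square. For $V_{16}$ take $\xi+\eta+4$, which is singular at $(-1,-1)$ and irreducible for the same reason. For $V_{18}$ take $x+y+1/(xy)-3\omega$, with $\omega$ a primitive cube root of unity. It is singular at $(\omega,\omega)$, and its Newton polygon is indecomposable.

\emph{Smoothings.} Apply Proposition~\ref{prop:smoothing}. Use the total degree modulo $4$ for $B_4$, modulo $2$ for $V_{16}$ and 2--10, and modulo $3$ for $V_{18}$. For 4--1 use $i+k$ modulo~$2$. The Fano index is $2$ for $B_4$ and $1$ for the others, which proves part~3.
\end{proof}

\section{Complete intersections}\label{sec:ci}

The edge lattice of $g_{B_4}$ is generated by $(1,-1,0)$, $(1,0,-1)$ and $(3,1,0)$. Hence $e(g_{B_4})=4$ and $e(g_{V_8})=2$. We use these two polynomials as building blocks.

\begin{lemma}\label{lem:pyramid}
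Let $G\in\C[N]$ be positive. Let $a_1,\dots,a_m$ be positive integers, with $m\geq0$, and set $d=1+\sum a_i$. Then $g=u_1+\dots+u_m+G/(u_1^{a_1}\cdots u_m^{a_m})$ is positive, $e(g)=d\,e(G)$, and
\[
\pi_g(t)=\sum_{k\geq0}\frac{(dk)!}{k!\prod(a_ik)!}\CT(G^k)\,t^{dk}.
\]
\end{lemma}

\begin{proof}
Only the formula for $e(g)$ needs comment. The polytope $\Newt(g)$ is an iterated pyramid over $\Newt(G)$. Its new edges have the primitive directions $e_i-e_j$ and $e_i+\sum a_je_j-v$, where $v$ is a vertex of $\Newt(G)$. All such $v$ have the same class $\bar v$ in $N/E(\Newt G)$. So the quotient by the edge lattice of $g$ is obtained from $N/E(\Newt G)$ by adjoining a generator $\tau$ with $d\tau=\bar v$.
\end{proof}

\begin{theorem}\label{thm:ci}
A smooth Fano complete intersection of dimension $n\geq2$ in projective space has at least $1+\lfloor n/6\rfloor$ positive mirror partners whose Newton polytopes are pairwise inequivalent under combinatorial mutation. The quadric fourfold, and $\Proj^n$ for every $n\geq5$, have at least two.
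\end{theorem}

\begin{proof}
Let $d_1,\dots,d_c\geq2$ be the degrees and $d_0$ the Fano index, so that $n=\sum_{i\geq0}(d_i-1)$. By \cite{Giv} we need polynomials with period
\begin{equation}\label{eq:ci}
\sum_{k\geq0}t^{d_0k}\prod_{i=0}^c\frac{(d_ik)!}{k!^{d_i}}.
\end{equation}
For a partition $\lambda$ of $d$ into $\ell$ parts, let $h_\lambda=(y_1+\dots+y_\ell)^d/y^\lambda$. This is a Laurent polynomial in $\ell-1$ variables. Its edge directions generate the whole lattice, and $\CT(h_\lambda^k)=(dk)!/\prod(\lambda_jk)!$.

Partition each of $d_0-1,d_1,\dots,d_c$ into twos and at most one one. Call these partitions $a,\lambda^{(1)},\dots,\lambda^{(c)}$, and let $p$ be the total number of twos. Then $p\geq(n-1)/2$, so $p\geq\lfloor n/2\rfloor$. For $0\leq j\leq p/3$, let $G_j$ be the product, in disjoint sets of variables, of the $h_{\lambda^{(i)}}$, of $p-3j$ copies of $h_{(1,1)}$, and of $j$ copies of $g_{V_8}$.

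The exponents of $G_j$ generate the lattice, because every factor has a non-zero constant term. Its vertices are primitive, because those of $h_{(1,1)}$ and $g_{V_8}$ are. So $G_j$ is positive. Its Newton polytope is a Cartesian product, whence $e(G_j)=2^j$. Moreover
\[
\CT(G_j^k)=\binom{2k}k^p\prod_i\CT\big(h_{\lambda^{(i)}}^k\big).
\]
Lemma~\ref{lem:pyramid}, applied to $G_j$ and $a$, gives a positive polynomial $g_j$ in $n$ variables with period \eqref{eq:ci} and $e(g_j)=2^jd_0$. Proposition~\ref{prop:edge} now gives the first statement.

For $\Proj^5$ and the quadric fourfold, Lemma~\ref{lem:pyramid} shows that
\[
u_1+u_2+\frac{g_{B_4}}{u_1u_2}\qquad\text{and}\qquad u_1+\frac{g_{B_4}}{u_1}
\]
are positive mirror partners, with $e=12$ and $e=8$ respectively. The corresponding polynomials $g_0$ have $e=6$ and $e=4$.
\end{proof}

\begin{remark}
Two questions are not settled here. We do not claim that the period in Theorem~\ref{thm:rigid} belongs to a smooth Fano threefold, nor that the polynomials in Theorem~\ref{thm:fano} are maximally mutable. So our results leave open whether two rigid MMLPs that are mirror to the same smooth Fano threefold must be mutation equivalent. They also leave open whether the positive mirror partners of $\Proj^3$, or of $\Proj^4$, form a single mutation class.
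\end{remark}

\end{document}
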